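\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cb}{{\mathsf b}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varpi}
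\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Alt}{Alt}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum Q- and T-systems as quotients of current algebras]{Quantum Q- and T-systems as quotients of current algebras: integral forms and arbitrary Cartan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Kedem showed that, after localization, the algebra of the $A_r$ quantum Q-system is a quotient of the quantum current algebra $U_{\sqrt q}(\n[u,u^{-1}])$ of $\fsl_2$. The Q-system is the restricted T-system of the alternating word in the affine Weyl group of $\fsl_2$. For any symmetrizable Cartan matrix and any periodic word, we prove that the analogous theorem holds if and only if the word is reduced. In that case we find the kernel and a monomial basis of the quotient, without localization and over any integral domain, roots of unity included. This covers the current algebras of all simple Lie algebras, and the $A_r$ T-systems on all connected Dynkin diagrams of infinite type. For the Q-system itself, the kernel is generated by a single identity among currents.
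\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum $Q$-system of type $A_r$ is a recursion for non-commuting variables $M_{\al,n}$, whose steps are mutations in a quantum cluster algebra \cite{BZ}. Di Francesco and Kedem \cite{DFK17} asked which algebra these variables generate. They proved that the generating function of the $M_{1,n}$ obeys Drinfeld's exchange relation, and that the other variables are quantum determinants in the $M_{1,n}$. Their main result \cite[Theorem 2.11]{DFK17} identifies the algebra with the quotient of the current algebra $U_{\sqrt q}(\n[u,u^{-1}])$ of $\fsl_2$ by the relations $M_{r+2,n}=0$. The proof divides by the variables, and the identification is valid only after localization (Remark \ref{literal}).

The localized algebra is now well understood. It is the equivariant $K$-theory ring of the affine Grassmannian of $GL_{r+1}$, and also a quantum unipotent cell of $\widehat{\fsl}_2$ \cite{CW,FF}; see \cite{FKR} for the classical limit. The quotient map belongs to a family of maps from shifted quantum affine algebras and shuffle algebras to Coulomb branches \cite{FT,DFK19,Ts,JN}. In another direction, the quantum minors attached to any finite reduced word satisfy a quantum $T$-system \cite{GLS,GY}. That system has a finite range of time and no rank restriction.

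In this paper we determine the scope of the theorem of \cite{DFK17} among the $T$-systems of words, and remove the localization. A doubly infinite word $\bi$ of period $L$, in the nodes of any symmetrizable Dynkin diagram, has a quantum $T$-system. This system admits a rank restriction, which turns it into an evolution of $L$ initial variables for all time. The solution generates an algebra $\U_L(\bi)$. The $A_r$ $Q$-system is the case of the diagram $A_1^{(1)}$, the word $\cdots0101\cdots$ and $L=2r+2$. Our results are the following.
\begin{itemize}
\item If $\bi$ is reduced, $\U_L(\bi)$ is a quotient of a quantum polynomial algebra $\E(\bi)$ which does not depend on $L$. We give the kernel and a basis of the quotient over every integral domain (Theorem \ref{main}). The current algebra of every simple Lie algebra is of the form $\E(\bi)$ (Theorem \ref{affine}), and the quotient map respects dual canonical bases (Theorem \ref{canonical}).
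\item If $\bi$ is not reduced, no such presentation exists (Theorem \ref{converse}).
\item For the $Q$-system we obtain a complete presentation by currents (Theorem \ref{Qthm}). We also find all translation invariant quotients of the current algebra which are domains (Theorem \ref{rigid}).
\end{itemize}

The proof in \cite{DFK17} rests on conserved quantities, which we do not have for a general word. We use instead the ideals of Richardson varieties in quantum Schubert cells. For generic parameter these were studied by Yakimov and Lenagan--Yakimov \cite{Ya,LY}, and related to canonical bases in \cite{VY}. The monomial bases we use are quantum versions of Knutson's degeneration to subword complexes \cite{Kn}, which for the $Q$-system corresponds to Conca's Gr\"obner basis of Hankel minors \cite{Co}. The crystal argument behind them is close to \cite{MG,Fu}. We prove these auxiliary statements in the integral form that we need. The new step is that, along a periodic reduced word, a suitable sequence of Richardson ideals is compatible and cuts out exactly the restricted $T$-system.

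Section 2 contains the definitions and the main statements. Section 3 collects the properties of quantum minors for a finite word. The main theorems are proved in Section 4. Section 5 treats quantum affine algebras and canonical bases, and Section 6 says what remains open.

\section{Restricted quantum Q- and T-systems}

Throughout, $R$ is a commutative integral domain.

\subsection{The algebra $\U_r$}

Let $q\in R$ be invertible and $r\geq0$. In the normalization of \cite{DFK17}, the quantum $Q$-system consists of the relations
\begin{align}
q^\al M_{\al,n+1}M_{\al,n-1}&=M_{\al,n}^2-M_{\al+1,n}M_{\al-1,n},\label{Msys}\\
M_{\al,n}M_{\beta,n+\epsilon}&=q^{\epsilon\min(\al,\beta)}M_{\beta,n+\epsilon}M_{\al,n}\qquad(\epsilon=0,1),\label{Mcom}
\end{align}
for $1\leq\al,\beta\leq r+1$ and $n\in\Z$, with $M_{0,n}=1$ and $M_{r+2,n}=0$. Its \emph{generic solution} lies in the skew field of fractions of the quantum torus over $R$ with generators $M_{\al,0},M_{\al,1}$.

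\begin{defn}
The algebra $\U_r$ is the $R$-algebra generated by the elements $M_{\al,n}$ of the generic solution. No inverses are adjoined.
\end{defn}

\subsection{Presentation by currents}

Write $[x,y]_q=xy-qyx$. The current algebra $\cC$ is the $R$-algebra with generators $M_n$, $n\in\Z$, and relations
\begin{equation}\label{exch}
[M_n,M_{n+1}]_q=0,\qquad [M_n,M_{n+p}]_q+[M_{n+p-1},M_{n+1}]_q=0\quad(p\geq2).
\end{equation}
Put $\m(u)=\sum_nM_nu^n$ and $\Delta_q(u_1,\dots,u_\al)=\prod_{s<t}(1-qu_t/u_s)$. By \eqref{exch}, the series $(u_1-qu_2)\m(u_1)\m(u_2)$ is skew-symmetric.

\begin{thm}\label{Qthm}
The map $M_n\mapsto M_{1,n}$ identifies $\U_r$ with the quotient of $\cC$ by the coefficients of the identity
\begin{equation}\label{rank}
\Delta_q(u_1,\dots,u_{r+2})\,\m(u_1)\cdots\m(u_{r+2})=0.
\end{equation}
An $R$-basis of $\U_r$ is formed by the monomials $M_{n_1}\cdots M_{n_k}$, $n_1\leq\dots\leq n_k$, whose indices do not include $r+2$ integers at mutual distances at least $2$.
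\end{thm}

\begin{remark}\label{literal}\rm
The rank relation of \cite{DFK17} retains only the coefficients of $(u_1\cdots u_{r+2})^n$ in \eqref{rank}. These do not generate the kernel. Indeed, $\cC$ is graded by the number of factors and by the sum of the indices. In the ideal that they generate, a nonzero homogeneous element with $r+2$ factors has index sum divisible by $r+2$. The coefficient of $u_1$ in \eqref{rank} has index sum $1$, and it is nonzero by Section \ref{Qproof}.

Nor can $\U_r$ be replaced by the abstract algebra with relations \eqref{Msys} and \eqref{Mcom}. Give $M_{\al,n}$ weight $\al$. For $r\geq1$, the relations of weight two only define $M_{2,n}$ and impose $[M_{1,n},M_{1,n+1}]_q=0$, so they do not imply \eqref{exch}.
\end{remark}

\begin{thm}\label{rigid}
Let $R$ be a field and $q$ not a root of unity. Let $P$ be an ideal of $\cC$, invariant under $M_n\mapsto M_{n\pm1}$, such that $\cC/P$ is a domain. Then $P$ is zero, or is generated by all the $M_n$, or is the kernel of $\cC\to\U_r$ for some $r\geq0$.
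\end{thm}

\subsection{The T-system of a periodic word}\label{Tsec}

Let $C=(c_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with Weyl group $W$, simple roots $\al_i$, fundamental weights $\vp_i$, and invariant form $(\al_i,\al_j)=d_ic_{ij}$, $d_i\in\Z_{>0}$. Let $\Z_v=\Z[v^{\pm1/2}]$. For $T$-systems we assume that $R$ is a $\Z_v$-algebra.

Fix a word $\bi=(i_k)_{k\in\Z}$ in $I$ and an integer $L\geq1$ with $i_{k+L}=i_k$ for all $k$. It need not be the least period. The word is \emph{reduced} if all its finite segments are. Define $w_k\in W$ and roots $\beta_k$, for $k\in\Z$, by
$$w_0=1,\qquad w_k=w_{k-1}s_{i_k},\qquad\beta_k=w_{k-1}\al_{i_k}.$$
On the lattice with basis $\one_k$, $k\in\Z$, let $\Lambda$ be the skew form with $\Lambda(\one_k,\one_l)=(\beta_k,\beta_l)$ for $k<l$.

To $j\in I$ and a finite, possibly empty, interval $[a,b]\subset\Z$ we attach the vector
$$\chi_j[a,b]=\sum_{a\leq k\leq b,\ i_k=j}\one_k$$
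and a variable $T_j[a,b]$. The variable depends only on the vector, and equals $1$ if the vector is zero. For variables $Y_1,\dots,Y_p$ with vectors $\chi_1,\dots,\chi_p$, the normal ordered product is
$${:}Y_1\cdots Y_p{:}=v^{-\frac12\sum_{k<l}\Lambda(\chi_k,\chi_l)}\,Y_1\cdots Y_p,$$
and its vector is $\sum\chi_k$.

\begin{defn}
The quantum $T$-system of $\bi$ consists of the commutation relations
\begin{equation}\label{Tcom}
T_j[a,b]\,T_{j'}[a',b']=v^{\Lambda(\chi_j[a,b],\chi_{j'}[a',b'])}\,T_{j'}[a',b']\,T_j[a,b],\qquad[a',b']\subset[a,b],
\end{equation}
and, for $a<b$ with $i_a=i_b=i$, of the relations
\begin{multline}\label{Tsys}
T_i[a+1,b]\,T_i[a,b-1]=v^{\Lambda(\chi',\chi)/2}\,{:}T_i[a,b]\,T_i[a+1,b-1]{:}\\
+v^{\Lambda(\chi'',\chi)/2}\,{:}\prod_{j\neq i}T_j[a+1,b-1]^{-c_{ji}}{:}\,.
\end{multline}
Here $\chi=\chi_i[a,b-1]$, and $\chi',\chi''$ are the vectors of the two normal ordered products. The restricted system consists of the relations with $b-a\leq L$ and the rank restriction
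\begin{equation}\label{Trank}
T_{i_a}[a,a+L]=0\qquad(a\in\Z).
\end{equation}
\end{defn}

We give $T_j[a,b]$ the degree $\sum_{a\leq k\leq b,\,i_k=j}\beta_k=(w_{a-1}-w_b)\vp_j$. The relations are homogeneous, because $\vp_i+s_i\vp_i+\sum_{j\ne i}c_{ji}\vp_j$ is $W$-invariant.

Consider a solution of the restricted system in a skew field, in which all variables with $b-a<L$ are nonzero. Taking $b=a+1,\dots,a+L$ in turn, \eqref{Tsys} computes the variables with left end $a+1$ from those with left end $a$. Taking $b$ in decreasing order reverses this step. Hence the solution is given by subtraction-free rational expressions in the initial data $T_{i_k}[1,k]$, $1\leq k\leq L$. We call it \emph{generic} if the ordered monomials in the initial data are linearly independent over $R$. A generic solution is thus unique up to isomorphism. We denote by $\U_L(\bi)$ the $R$-algebra that it generates.

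\begin{example}\label{coxeter}\rm
Let $I=\{1,\dots,N\}$, let $\bi$ repeat the block $1,2,\dots,N$, and let $L=(r+1)N$. Write $T^{(i)}_{\al,n}$ for the variable given by $\al$ consecutive occurrences of $i$, starting in the $n$-th block. At $v^{1/2}=1$ the restricted system reads
$$T^{(i)}_{\al,n+1}T^{(i)}_{\al,n}=T^{(i)}_{\al+1,n}T^{(i)}_{\al-1,n+1}+\prod_{j>i}\big(T^{(j)}_{\al,n}\big)^{-c_{ji}}\prod_{j<i}\big(T^{(j)}_{\al,n+1}\big)^{-c_{ji}},\qquad T^{(i)}_{r+2,n}=0.$$
This is the $A_r$ $T$-system on the diagram of $C$, with coefficients $T^{(i)}_{r+1,n}$. By \cite{Sp}, the word is reduced if and only if $C$ has no component of finite type.
\end{example}

\subsection{Alternative formulation of $\U_L(\bi)$}

The following notion takes the place of the current algebra.

\begin{defn}
An exchange algebra for $\bi$ is a $\Z_v$-algebra, commutative modulo $v^{1/2}-1$, together with a solution of \eqref{Tcom} and \eqref{Tsys} for all intervals, such that the ordered monomials in the elements $X_k=T_{i_k}[k,k]$ form a basis.
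\end{defn}

For reduced $\bi$, Lusztig's root vectors generate an exchange algebra $\E(\bi)$, described in Section 3. Let $\E[a,b]$ be the subalgebra generated by $X_a,\dots,X_b$. We keep the same notation after extension of scalars to $R$.

For an interval with at least $L$ elements put
$$\si_{a,b}=s_{i_a}s_{i_{a+1}}\cdots s_{i_{b-L}}.$$
A set $Z\subset[a,b]$ is \emph{admissible} if the word $(i_k)_{k\in[a,b]\setminus Z}$ has a subword which is a reduced word for $\si_{a,b}$. We shall see that this does not depend on the interval.

\begin{thm}\label{main}
Let $\bi$ be reduced, and let $R$ be any integral domain over $\Z_v$.
\begin{enumerate}
\item[(i)] The generic solution exists, and there is a surjective homomorphism $\pi:\E(\bi)\to\U_L(\bi)$ which sends $T_j[a,b]$ to $T_j[a,b]$ for $b-a\leq L$. It is injective on each $\E[a+1,a+L]$.
\item[(ii)] The ordered monomials in the $X_k$ whose set of indices is admissible form an $R$-basis of $\U_L(\bi)$.
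\item[(iii)] The kernel of $\pi$ is the union of the ideals $\I(\si_{a,b})\subset\E[a,b]$ of Definition \ref{idealdef}, each of which is spanned by explicit elements \eqref{expansion}.
\item[(iv)] Let $F_j=T_j[1,L]$, $j\in I$, be the frozen variables. The algebra obtained from $\E(\bi)$ by imposing \eqref{Trank} and adjoining the $F_j^{-1}$ is isomorphic to $\U_L(\bi)[F_j^{-1}]=\E[1,L][F_j^{-1}]$.
\end{enumerate}
\end{thm}

For the $Q$-system, part (iv) is the theorem of \cite{DFK17}, with only the two frozen variables inverted. The hypothesis on $\bi$ cannot be weakened.

\begin{thm}\label{converse}
Let $R=\Z_v$. Suppose that some exchange algebra for $\bi$ has a homomorphism to a skew field which carries the $T_j[a,b]$, $b-a\leq L$, to a generic solution of the restricted system. Then $\bi$ is reduced.
\end{thm}

In particular, the system of Example \ref{coxeter} is a quotient of an exchange algebra exactly when $C$ has no component of finite type.

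\section{Quantum minors}

In this section $(i_1,\dots,i_m)$ is a reduced word for an element $w\in W$. A prime refers to the word $(i_2,\dots,i_m)$ of $w'=s_{i_1}w$. We write $x\doteq y$ if $x$ and $y$ differ by a unit of $\Z_v$, and we put $v_i=v^{d_i}$.

\subsection{Root vectors}

Let $U$ be the quantized enveloping algebra of $C$ over $\Q(v^{1/2})$, in the conventions of \cite[Section 2]{KO18}. Thus
$$\Delta e_i=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad\Delta f_i=f_i\otimes1+t_i\otimes f_i.$$
Let $x\mapsto x^\vee$ be the automorphism exchanging $e_i$ and $f_i$. Let $(\ ,\ )$ be Lusztig's form on $U^-$, with $(f_i,f_i)=(1-v_i^2)^{-1}$, and let $\theta_i$ be the automorphism $T''_{i,1}$ of \cite{Lu}. Put
$$X_k=v_{i_k}^{-1/2}(1-v_{i_k}^2)\,\theta_{i_1}\cdots\theta_{i_{k-1}}(f_{i_k}),\qquad X^\bc=X_1^{c_1}\cdots X_m^{c_m}.$$
We use the following facts from \cite[Chapter 38]{Lu} and \cite[Section 4]{Ki}.

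The elements $f_{i_1}^{(c_1)}\theta_{i_1}(f_{i_2}^{(c_2)})\cdots$ form an orthogonal basis of a subalgebra $U^-(w)$, which depends only on $w$. The dual basis consists of the elements $\prod_kv_{i_k}^{c_k^2/2}\,X^\bc$. The $\Z_v$-span $\E[1,m]$ of the $X^\bc$ is a subalgebra, commutative modulo $v^{1/2}-1$, and
\begin{equation}\label{LS}
X_kX_l-v^{(\beta_k,\beta_l)}X_lX_k\in\E[k+1,l-1]\qquad(k<l).
\end{equation}
The dual canonical basis elements which lie in $U^-(w)$ form a basis of $\E[1,m]$. There is an anti-involution, the bar involution, which inverts $v^{1/2}$ and fixes $v^{-(\beta,\beta)/4}G$ for each such element $G$ of degree $\beta$. In particular it fixes the $X_k$.

The automorphism $\theta_{i_1}$ identifies the algebra of the word $(i_2,\dots,i_m)$ with $\E[2,m]$. So for a doubly infinite reduced word the algebras $\E[a,b]$ form a directed system. We define $\E(\bi)$ to be their union.

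Order the monomials $X^\bc$ lexicographically, comparing $c_1$ first. By \eqref{LS}, $X^\bc X^{\bc'}\doteq X^{\bc+\bc'}$ modulo lower monomials. An element is \emph{monic} if the coefficient of its leading monomial is a unit.

\subsection{Matrix elements}

For dominant $\la$, let $V(\la)$ be the integrable highest weight module, $B(\la)$ its crystal, and $\eta_{y\la}$, $y\in W$, the extremal vectors in its lower global basis. Let $\xi_\cb$, $\cb\in B(\la)$, be the linear forms dual to that basis, and $V^*(\la)$ their $\Z_v$-span. The form dual to $\eta_{y\la}$ is denoted by $\xi_{y\la}$. Operators act on forms from the right, by composition.

For a weight vector $\eta$ and a homogeneous form $\xi$, define $D(\xi,\eta)\in U^-$ by $(D(\xi,\eta),x)=\xi(x^\vee\eta)$ for $x\in U^-$. Since the product of $U^-$ is adjoint to its twisted coproduct,
\begin{equation}\label{mult}
D(\xi,\eta)\,D(\xi',\eta')=v^n\,D(\xi'\otimes\xi,\eta'\otimes\eta)
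\end{equation}
for an integer $n$ depending on the weights. Put $\phi(\xi)=D(\xi,\eta_{w\la})$.

By \cite[Section 3.2]{KO18}, the orthogonal complement of $U^-(w)$ is spanned by products $x'x$ with $x\in U^-\cap\theta_w(U^-)$ of nonzero weight. Such an $x^\vee$ kills $\eta_{w\la}$ for reasons of weight. Hence $\phi(\xi)\in U^-(w)$.

Let $S_i$ be the operator $T'_{i,1}$ of \cite{Lu} on integrable modules. It satisfies $S_ix^\vee S_i^{-1}=\theta_i(x)^\vee$, and it acts as $f_i^{(n)}$ on an $i$-highest vector of weight $n$. Expanding $\phi(\xi)$ in the dual basis above, we find
\begin{equation}\label{expansion}
\phi(\xi)=\sum_\bc\xi\Big(e_{i_1}^{(c_1)}S_{i_1}\cdots e_{i_m}^{(c_m)}S_{i_m}\eta_\la\Big)\prod_kv_{i_k}^{c_k^2/2}\,X^\bc
=\sum_{n\geq0}v_{i_1}^{n^2/2}X_1^n\,\phi'\big(\xi e_{i_1}^{(n)}S_{i_1}\big).
\end{equation}

We need three results of Kashiwara. The first is \cite[Lemma 5.1.1]{Ka1}, and the others are in \cite[Sections 3 and 4]{Ka2}.
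\begin{enumerate}
\item[(K1)] We have $\xi_\cb e_i^{(n)}=0$ for $n>\varphi_i(\cb)$, and $\xi_\cb e_i^{(n)}=\xi_{\tilde f_i^n\cb}$ for $n=\varphi_i(\cb)$. The same holds with $f_i,\tilde e_i,\varepsilon_i$ in place of $e_i,\tilde f_i,\varphi_i$.
\item[(K2)] The space $U^+\eta_{w\la}$ is spanned by the global basis vectors indexed by a subset $B_w(\la)$. If $\cb\in B_w(\la)$, then $\tilde e_{i_1}^{\max}\cb\in B_{w'}(\la)$.
\item[(K3)] For $\si\in W$, the space $U^-\eta_{\si\la}$ is spanned by the global basis vectors indexed by a subset $B^\si(\la)$. An $i$-string meets $B^\si(\la)$ in the empty set, in its lowest element, or in the whole string. If $s_i\si<\si$, then $B^{s_i\si}(\la)$ is the union of the $i$-strings which meet $B^\si(\la)$.
\end{enumerate}
For $\cb\in B_w(\la)$ define $\bc(\cb)=(c_1,\dots,c_m)$ by
$$\cb_0=\cb,\qquad c_k=\varphi_{i_k}(\cb_{k-1}),\qquad\cb_k=\tilde e_{i_k}^{\max}\cb_{k-1}.$$

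\begin{lemma}\label{lead}
If $\cb\notin B_w(\la)$, then $\phi(\xi_\cb)=0$. If $\cb\in B_w(\la)$, then
\begin{equation}\label{top}
\phi(\xi_\cb)=v_{i_1}^{c_1^2/2}X_1^{c_1}\phi'(\xi_{\cb_1})+\text{terms of lower degree in }X_1,
\end{equation}
and $\phi(\xi_\cb)$ is monic with leading monomial $X^{\bc(\cb)}$. The map $\cb\mapsto\bc(\cb)$ is injective on $B_w(\la)$. Any given $\bc\in\Z_{\geq0}^m$ lies in its image if $\la$ is sufficiently dominant.
\end{lemma}

\begin{proof}
The first claim follows from (K2). Let $i=i_1$. By (K1), the second sum in \eqref{expansion} stops at $n=c_1$, and $\xi_\cb e_i^{(c_1)}=\xi_{\cb^-}$, where $\cb^-$ is the lowest element of the $i$-string of $\cb$. Put $\ell=\varepsilon_i(\cb^-)$. The form $\xi_{\cb^-}$ kills the image of $e_i$, so it is supported on the $U_{v_i}(\fsl_2)$-components of highest weight $\ell$. Therefore $\xi_{\cb^-}S_i=\xi_{\cb^-}f_i^{(\ell)}=\xi_{\cb_1}$. This proves \eqref{top}, and the leading monomial follows by induction on $m$.

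By (K2), $\cb_m$ is the highest element of $B(\la)$. Since $\cb_k$ and $c_k$ determine $\cb_{k-1}$, the map is injective.

Finally, fix a graded component of $U^-(w)$. For $x$ in it, $(\theta_w^{-1}x)^\vee$ is the product of an element of $U^-$ of fixed weight and a fixed monomial in the $t_j^{\pm1}$, as one sees on root vectors. So the map $x\mapsto x^\vee\eta_{w\la}=S_{i_1}\cdots S_{i_m}(\theta_w^{-1}x)^\vee\eta_\la$ is injective on this component for large $\la$. Its transpose $\phi$ is then onto the component. The nonzero $\phi(\xi_\cb)$ have distinct leading monomials, so all monomials of this degree occur among them.
\end{proof}

\subsection{The unrestricted T-system}

Define
$$T_j[1,m]=v^{-(\beta,\beta)/4}\phi(\xi_{\vp_j}),\qquad\beta=\vp_j-w\vp_j,$$
and define $T_j[a,b]\in\E[a,b]$ in the same way from the word $(i_a,\dots,i_b)$. These are normalized unipotent quantum minors. They are bar-invariant, and $T_j[a,b]$ commutes with every homogeneous element of $\E[a,b]$ up to a power of $v$ \cite[Section 6]{Ki}. The $T$-system in the next lemma is that of \cite[Proposition 5.5]{GLS}. We recall the argument, which does not need $C$ to be symmetric.

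\begin{lemma}\label{minors}
These elements make $\E(\bi)$ an exchange algebra. The element $T_j[a,b]$ is monic with leading exponent $\chi_j[a,b]$. If $a<b$ and $i_a=i_b=i$, then
\begin{equation}\label{linear}
\begin{aligned}
T_i[a,b]&\doteq X_a\,T_i[a+1,b]&&\text{modulo }\E[a+1,b],\\
T_i[a,b]&\doteq T_i[a,b-1]\,X_b&&\text{modulo }\E[a,b-1].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{expansion} shows that $T_{i_k}[k,k]=X_k$, that a letter other than $j$ at either end does not affect $T_j[a,b]$, and that \eqref{linear} holds. Lemma \ref{lead} gives the leading exponent. The power of $v$ in \eqref{Tcom} is then read off from the leading terms and \eqref{LS}.

For \eqref{Tsys}, take $[a,b]=[1,m]$, $\vp=\vp_i$ and $y=ws_i$. In $V(\vp)\otimes V(\vp)$, the vector $\eta_\vp\otimes\eta_{s_i\vp}-v_i\,\eta_{s_i\vp}\otimes\eta_\vp$ is a highest weight vector of weight $\mu=\vp+s_i\vp$. The corresponding extremal vector of weight $y\mu$ is $\eta_{y\vp}\otimes\eta_{w\vp}-v_i\,\eta_{w\vp}\otimes\eta_{y\vp}$. Apply $D(\xi_\vp\otimes\xi_{s_i\vp},\,\cdot\,)$ to it. By \eqref{mult} and \eqref{top}, the two terms give $T_i[2,m]T_i[1,m-1]$ and $T_i[2,m-1]T_i[1,m]$, and the whole vector gives $\prod_{j\neq i}T_j[2,m-1]^{-c_{ji}}$, each up to a power of $v^{1/2}$.

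Hence $T_i[2,m]$ is a sum of two distinct normal ordered Laurent monomials, with denominator $T_i[1,m-1]$ and with coefficients that are powers of $v^{1/2}$. Bar-invariance forces both coefficients to be $1$. This is \eqref{Tsys}.
\end{proof}

\subsection{Richardson ideals}

For generic $v$, the following ideals are those of \cite{Ya,LY}.

\begin{defn}\label{idealdef}
For $\si\in W$ and strictly dominant $\la$, let $\I_\la(\si)$ be the set of all $\phi(\xi)$ such that $\xi\in V^*(\la)$ vanishes on $U^-\eta_{\si\la}$. Put $\I(\si)=\sum_\la\I_\la(\si)\subset\E[1,m]$.
\end{defn}

Call $X^\bc$ \emph{$\si$-standard} if the letters $i_k$ with $c_k=0$ contain a reduced word for $\si$ as a subword. Put $\si^-=\min(\si,s_{i_1}\si)$ and $\bc'=(c_2,\dots,c_m)$. The exchange condition in $W$ gives
\begin{equation}\label{subword}
X^\bc\text{ is $\si$-standard}\iff
\begin{cases}
X^{\bc'}\text{ is $\si$-standard}&\text{if }c_1>0,\\
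X^{\bc'}\text{ is $\si^-$-standard}&\text{if }c_1=0.
\end{cases}
\end{equation}

\begin{lemma}\label{standard}
The module $\I(\si)$ is a graded two-sided ideal, and the $\si$-standard monomials span a complement to it. Over any $R$, the leading monomials of its nonzero elements are exactly the non-standard ones. For the filtration by the degree in $X_1$,
\begin{equation}\label{grI}
\gr\I(\si)=\I'(\si^-)\oplus\bigoplus_{n\geq1}X_1^n\,\I'(\si).
\end{equation}
\end{lemma}

\begin{proof}
The embedding $V(\la+\mu)\to V(\la)\otimes V(\mu)$ preserves integral forms. It sends $\eta_{y(\la+\mu)}$ to $\eta_{y\la}\otimes\eta_{y\mu}$ for all $y$, and so it sends $U^-\eta_{\si(\la+\mu)}$ into $U^-\eta_{\si\la}\otimes U^-\eta_{\si\mu}$. By \eqref{mult}, multiplication by $\phi(V^*(\mu))$ on either side maps $\I_\la(\si)$ into $\I_{\la+\mu}(\si)$. The modules $\phi(V^*(\mu))$ contain $1=\phi(\xi_{w\mu})$, and together they span $\E[1,m]$ by Lemma \ref{lead}. Thus $\I(\si)$ is an ideal, and it is the directed union of the $\I_\la(\si)$.

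We claim that, for $\cb\in B_w(\la)$,
$$\cb\in B^\si(\la)\iff X^{\bc(\cb)}\text{ is $\si$-standard}.$$
For the empty word, both sides mean $\si=1$. So it suffices to check that the left side obeys the recursion \eqref{subword}. Let $i=i_1$ and use (K3).
\begin{itemize}
\item If $s_i\si>\si$, then $B^\si$ is a union of $i$-strings. So $\cb\in B^\si$ if and only if $\cb_1\in B^\si$.
\item If $s_i\si<\si$ and $c_1>0$, neither $\cb$ nor $\cb_1$ is lowest in its string. So each lies in $B^\si$ if and only if the whole string does.
\item If $s_i\si<\si$ and $c_1=0$, then $\cb$ is lowest. So $\cb\in B^\si$ if and only if the string meets $B^\si$, that is, $\cb_1\in B^{s_i\si}$.
\end{itemize}

By the claim, $\I_\la(\si)$ has a basis of monic elements $\phi(\xi_\cb)$ with distinct non-standard leading monomials. By Lemma \ref{lead}, each non-standard monomial occurs for large $\la$. This proves the statements on the complement and on leading monomials. The three cases and \eqref{top} show that the left side of \eqref{grI} lies in the right side. By \eqref{subword}, the left side contains a monic element for each leading monomial of the right side, so the two are equal.
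\end{proof}

\begin{lemma}\label{domain}
If $\si\leq w$, then $\cR=\E[1,m]/\I(\si)$ is a domain, over any integral domain $R$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put $X=X_1$ and $i=i_1$. Since $\si^-\leq w'$, the algebra $\cR'=\E[2,m]/\I'(\si^-)$ is a domain. Let $J=\I'(\si)/\I'(\si^-)$. By \eqref{grI}, $\cR'\subset\cR$ and
$$\gr\cR=\cR'\oplus\bigoplus_{n\geq1}X^n(\cR'/J).$$
If $\si^-=\si$, then $\gr\cR$ is a skew polynomial ring over $\cR'$. If $\si\not\leq w'$, then $\cR=\cR'$. In both cases we are done.

Assume $s_i\si<\si\leq w'$. Then $\cR'/J$ is a domain, and $(\gr\cR)/J$ is a skew polynomial ring over it. Hence $\cR\setminus J$ is closed under products, and the degree in $X$ is additive on this set.

For strictly dominant $\la$, the element $\phi(\xi_{s_i\si\la})$ vanishes in $\cR$. By \eqref{expansion}, its term of degree zero in $X$ is a unit multiple of $y=\phi'(\xi_{\si\la})$. So $y=Xh$ for some $h\in\cR$. The extremal element of weight $\si\la$ lies in $B_{w'}(\la)\cap B^\si(\la)$. Thus $y$ has a $\si$-standard leading monomial, and $y\in\cR'\setminus J$. Additivity of the degree then forces $h\in J$.

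Let $g\in\cR$ have degree $n\geq1$. Write $g=g_1X+g_0$ with $g_0\in\cR'$ and with $g_1\notin J$ of degree $n-1$. Then $gh=g_1y+g_0h$ lies outside $J$ and has degree $n-1$. It follows that $gh^{\deg g}$ is a nonzero element of $\cR'$ for every nonzero $g$.

The square of a standard monomial has a standard leading term, so $\cR$ has no nonzero nilpotents. In such a ring $fg=0$ implies $gf=0$. Suppose that $fg=0$ with $f,g\neq0$. Then $f\cdot gh^{\deg g}=0$, so $gh^{\deg g}\cdot f=0$, so $gh^{\deg g}\cdot fh^{\deg f}=0$. This is impossible in $\cR'$.
\end{proof}

The algebra $\cR$ is free over $R$, and by \eqref{LS} it is noetherian over the fraction field of $R$. It therefore has a skew field of fractions.

\section{Proofs}

\subsection{The quotient map: proof of Theorem \ref{main}}

By periodicity, $\si_{a,b}=s_{i_a}\si_{a+1,b}=\si_{a,b-1}s_{i_b}$ for $b-a\geq L$, and both products are reduced. So \eqref{subword} and its mirror image show that admissibility does not depend on the interval.

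Fix $[a,b]\supset[1,L]$ and put $\cR_{a,b}=\E[a,b]/\I(\si_{a,b})$. By Lemmas \ref{standard} and \ref{domain}, this is a domain, with the admissible monomials as a basis. Deleting any $L$ consecutive letters from $(i_a,\dots,i_b)$ leaves the word $(i_a,\dots,i_{b-L})$. Therefore
\begin{equation}\label{inject}
\E[k+1,k+L]\longrightarrow\cR_{a,b}\quad\text{is injective whenever }[k+1,k+L]\subset[a,b].
\end{equation}

\begin{lemma}\label{vanish}
If $[k,k+L]\subset[a,b]$, then $T_{i_k}[k,k+L]=0$ in $\cR_{a,b}$.
\end{lemma}

\begin{proof}
It suffices to treat $R=\Z_v$. Suppose that the element is nonzero. By \eqref{inject}, the $L+1$ elements $Y_l=T_{i_l}[k,l]$, $k\leq l\leq k+L$, are then nonzero, and so are all monomials in them. Their vectors form a basis of the lattice spanned by $\one_k,\dots,\one_{k+L}$.

Each ordered monomial in the $Y_l$ is homogeneous, and by \eqref{Tcom} it is an eigenvector for conjugation by each $Y_l$. Suppose that two distinct monomials have the same degree and the same eigenvalues. The difference $\bc\neq0$ of their vectors then satisfies $\sum c_l\beta_l=0$, and $\Lambda(\one_p,\bc)=0$ for all $p\in[k,k+L]$. But for the least $p$ with $c_p\neq0$,
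$$\Lambda(\one_p,\bc)=\sum_{l>p}c_l(\beta_p,\beta_l)=-c_p(\beta_p,\beta_p)\neq0.$$
So the ordered monomials in the $Y_l$ are linearly independent.

Give $X_l$ the height of the positive root $w_{a-1}^{-1}\beta_l$. The part of $\cR_{a,b}$ of height at most $d$ then has rank at least a positive constant times $d^{L+1}$. On the other hand, $\si_{a,b}$ has length $b-a+1-L$, so an admissible set has at most $L$ elements. The same rank is therefore $O(d^L)$, a contradiction.
\end{proof}

Combine Lemma \ref{vanish} with \eqref{linear}. The elements $T_{i_k}[k,k+L-1]$ and $T_{i_k}[k+1,k+L]$ are nonzero by \eqref{inject}. So in the skew field of $\cR_{a,b}$, the element $X_{k+L}$ is a rational expression in $X_k,\dots,X_{k+L-1}$, and $X_k$ is a rational expression in $X_{k+1},\dots,X_{k+L}$. These expressions do not depend on $a$ and $b$.

It follows that the skew field of $\cR_{a,b}$ is the skew field $\F$ of $\E[1,L]$, and that the resulting homomorphisms $\E[a,b]\to\F$ agree with each other. They define a homomorphism $\pi:\E(\bi)\to\F$ with
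$$\ker\pi\cap\E[a,b]=\I(\si_{a,b}).$$
The same argument applies with any interval of $L$ elements in place of $[1,L]$, and gives the same kernel. So this equality holds for all intervals with at least $L$ elements.

By Lemmas \ref{minors} and \ref{vanish}, the images of the quantum minors solve the restricted system. Those with at most $L$ letters are nonzero by \eqref{inject}. The ordered monomials in the initial data have distinct leading terms in $\E[1,L]$, so the solution is generic. It contains all the $\pi(X_k)$, so the image of $\pi$ is $\U_L(\bi)$. This proves (i), (ii) and (iii).

For (iv), let $\mathcal B$ be the algebra described there. With $i=i_a$, relation \eqref{Tsys} for $b=a+L$ reads in $\mathcal B$
$$T_i[a+1,a+L]\,T_i[a,a+L-1]\doteq\prod_{j\neq i}T_j[a,a+L-1]^{-c_{ji}},$$
while $T_j[a+1,a+L]=T_j[a,a+L-1]$ for $j\neq i$. So every $T_j[a,a+L-1]$ is a unit multiple of a Laurent monomial in the frozen variables. By \eqref{linear}, the natural map $\E[1,L][F_j^{-1}]\to\mathcal B$ is then onto. Its composition with the map $\mathcal B\to\F$ induced by $\pi$ is injective. This proves (iv). \qed

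\subsection{Non-reduced words: proof of Theorem \ref{converse}}

Let $\E$ be the exchange algebra, $\pi$ the homomorphism, and $\hbar=v^{1/2}-1$. We find an obstruction to first order in $\hbar$.

\subsubsection{The classical limit}
The ring $\Q\otimes\E/\hbar\E$ is a polynomial ring $\Q[x_k:k\in\Z]$, with the Poisson bracket induced by $[\ ,\ ]/2\hbar$. We grade it by $\deg x_k=\beta_k$.

The image of $\pi$ lies in the skew field of the quantum torus of the initial data. The order of vanishing at $\hbar=0$ is a valuation on this skew field. Its residue field $K$ is a commutative field of rational functions in $L$ variables over $\Q$. The recursion of Section \ref{Tsec} is subtraction-free, so the variables with $b-a<L$ have valuation zero.

Hence $\pi$ induces a homomorphism $\Q[x_k]\to K$. Let $\p$ be its kernel. It is a Poisson ideal, because $K$ is commutative. It is graded, because the recursion is homogeneous.

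Let $G$ be the simply connected Kac--Moody group of $C$ over $\C$, with its subgroups $B_+$ and $N_-$ \cite{Ku}. In the rest of this proof all modules are classical. Put
\begin{gather*}
\bar s_i=\exp(-e_i)\exp(f_i)\exp(-e_i),\qquad g_k=\exp(x_ke_{i_k})\,\bar s_{i_k},\\
t_j[a,b]=\xi_{\vp_j}(g_a\cdots g_b\,\eta_{\vp_j}).
\end{gather*}
For $i=i_k$ and $\vp=\vp_i$ we have
\begin{equation}\label{ends}
\xi_\vp g_k=x_k\xi_\vp-\xi_{s_i\vp},\qquad g_k\eta_\vp=x_k\eta_\vp+\eta_{s_i\vp},
\end{equation}
while $g_k$ fixes $\xi_{\vp_j}$ and $\eta_{\vp_j}$ for $j\neq i$. In particular the $t_j[a,b]$ are nonzero polynomials, and $t_{i_k}[k,k]=x_k$. For every $g\in G$ one has the identity \cite{FZ,Wi}
$$\xi_\vp(g\eta_\vp)\,\xi_{s_i\vp}(g\eta_{s_i\vp})-\xi_{s_i\vp}(g\eta_\vp)\,\xi_\vp(g\eta_{s_i\vp})=\prod_{j\neq i}\xi_{\vp_j}(g\eta_{\vp_j})^{-c_{ji}}.$$
Taking $g=g_{a+1}\cdots g_{b-1}$ and using \eqref{ends}, we see that the $t_j[a,b]$ satisfy \eqref{Tsys} at $\hbar=0$. By induction on $b-a$, they are the reductions of the $T_j[a,b]$.

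\subsubsection{A derivation which preserves $\p$}
Fix $a$ and put $i=i_a$. There is a derivation $\partial$ of $\Q[x_k:k>a]$ such that, for all $k$, $\la$ and $\xi$,
$$\partial\,\xi(g_{a+1}\cdots g_k\eta_\la)=\xi(e_i\,g_{a+1}\cdots g_k\eta_\la).$$
Indeed, for $\nu\in\n_+$ write $\mathrm{Ad}(\exp(-x_le_{i_l}))\nu=\kappa e_{i_l}+\nu_1$, with $\nu_1$ in the sum of the other positive root spaces. Then $\nu g_l=\kappa\,dg_l/dx_l+g_l\nu_2$ with $\nu_2=\mathrm{Ad}(\bar s_{i_l}^{-1})\nu_1\in\n_+$. We move $e_i$ to the right by this rule, and the successive coefficients $\kappa$ are the values $\partial x_l$.

We claim that for homogeneous $f\in\Q[x_k:k>a]$,
\begin{equation}\label{bracket}
\{x_a,f\}=(\beta_a,\deg f)\,x_af+(\beta_a,\beta_a)\,\partial f.
\end{equation}
A formula of this kind for Bott--Samelson charts is due to Elek and Lu \cite{EL}. To prove it, extend the right side to a derivation $\Theta$ with $\Theta x_a=0$. The polynomials $t_j[a,k]$, $k\geq a$, generate the field $\Q(x_k:k\geq a)$ by \eqref{ends}, so it suffices to compare $\Theta$ and $\{x_a,\cdot\}$ on them.

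Put $P=t_j[a+1,k]$ and $p=(\beta_a,\deg P)$. By \eqref{Tcom}, $\{x_a,t_j[a,k]\}=p\,x_at_j[a,k]$. If $j\neq i$, then $t_j[a,k]=P$ and $\partial P=0$, so $\Theta$ gives the same result. If $j=i$, then $t_i[a,k]=x_aP-\partial P$ and $\partial^2P=0$, so
$$\Theta\,t_i[a,k]=x_a\big(p\,x_aP+(\beta_a,\beta_a)\partial P\big)-\big(p+(\beta_a,\beta_a)\big)x_a\partial P=p\,x_at_i[a,k].$$
This proves \eqref{bracket}. Since $\p$ is a graded Poisson ideal, $\p\cap\Q[x_k:k>a]$ is stable under $\partial$.

\subsubsection{The position of the flags}
Embed $K$ in $\C$, and give each $x_k$ its value in $K$. The numbers $t_j[k,k+L-1]$ are nonzero for all $j$. By the Birkhoff decomposition, $g_k\cdots g_{k+L-1}\in n_kB_+$ for some $n_k\in N_-$. We claim that
\begin{equation}\label{flag}
g_a\cdots g_b\,B_+=n_a\,\si_{a,b}\,B_+\qquad\text{whenever $(i_a,\dots,i_{b-L})$ is reduced.}
\end{equation}
This is clear for $b=a+L-1$, and we use induction on $b-a$.

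Let $i=i_a$, and write $n_{a+1}=\exp(\tau f_i)\,n'$ with $n'\in N_-\cap\bar s_i^{-1}N_-\bar s_i$. By \eqref{ends}, $t_i[a,a+L]$ is a nonzero multiple of $x_a-\tau$. The rank restriction gives $\tau=x_a$, and so $g_an_{a+1}=\bar s_in'\in N_-\bar s_i$. By the induction hypothesis,
$$n_a^{-1}g_a\cdots g_b\in N_-\si_{a,b}B_+.$$
The same element lies in $B_+g_{a+L}\cdots g_b\subset B_+\si_{a,b}B_+$, because $(i_{a+L},\dots,i_b)$ is a reduced word for $\si_{a,b}$. Since $N_-\si B_+\cap B_+\si B_+=\si B_+$ for every $\si\in W$, \eqref{flag} follows.

\subsubsection{Conclusion}
Suppose that $\bi$ is not reduced. Choose $a$ and $b$ such that $(i_{a+1},\dots,i_{b-L})$ is reduced and $(i_a,\dots,i_{b-L})$ is not. With $i=i_a$ and $\si=\si_{a+1,b}$, this means $s_i\si<\si$. For strictly dominant $\la$ we then have $s_i\si\la=\si\la+N\al_i$ with $N>0$.

By \eqref{flag}, the value of $g_{a+1}\cdots g_b\eta_\la$ is a nonzero multiple of $\eta_{\si\la}$ plus vectors of lower weight. Hence the polynomial $f=\xi_{s_i\si\la}(g_{a+1}\cdots g_b\eta_\la)$ lies in $\p$. But $\partial^Nf$ is a nonzero multiple of $\xi_{\si\la}(g_{a+1}\cdots g_b\eta_\la)$, which does not lie in $\p$. This contradicts the stability under $\partial$. \qed

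\subsection{The Q-system: proof of Theorem \ref{Qthm}}\label{Qproof}

\subsubsection{The Q-system as a T-system}
Take $I=\{0,1\}$, $c_{01}=c_{10}=-2$, $d_0=d_1=1$, the alternating word $\bi$, and $L=2r+2$. Put $q=v^2$, and work first over $\Z_v$. All the $\beta_k$ are congruent modulo the null root, so $\Lambda(\one_k,\one_l)=2\,\mathrm{sgn}(l-k)$. Let $T_{\al,n}$ be the variable with vector
$$\chi_{\al,n}=\one_{n-\al+1}+\one_{n-\al+3}+\dots+\one_{n+\al-1}.$$
For $\epsilon=0,1$ we have $\Lambda(\chi_{\al,n},\chi_{\beta,n+\epsilon})=2\epsilon\min(\al,\beta)$. Indeed, the numbers $l-k-\epsilon$ which occur are the weights of the tensor product of the simple $\fsl_2$-modules of dimensions $\al$ and $\beta$. Each of its $\min(\al,\beta)$ components contributes $\epsilon$ to the sum of the signs.

Relation \eqref{Tsys} for the interval $[n-\al,n+\al]$ now becomes
$$q^\al T_{\al,n+1}T_{\al,n-1}=T_{\al,n}^2+v\,T_{\al+1,n}T_{\al-1,n}.$$
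So the elements $M_{\al,n}=(-v)^{\al(\al-1)/2}T_{\al,n}$ of $\E(\bi)$ satisfy \eqref{Msys} and \eqref{Mcom}. Moreover $M_{1,n}=X_n$, and \eqref{Trank} is the relation $M_{r+2,n}=0$.

The elements $M_{\al,0},M_{\al,1}$ with $1\leq\al\leq r+1$ lie in $\E[-r,r+1]$ and have linearly independent leading exponents. By Theorem \ref{main}(i), the $\pi(M_{\al,n})$ form the generic solution of the $Q$-system. Hence $\U_L(\bi)=\U_r$.

\subsubsection{The current algebra}
We use three properties of the generic solution over $\Z_v$, from \cite[Theorems 2.7, 2.10 and 3.10]{DFK17}. Write $M_n=M_{1,n}$.
\begin{enumerate}
\item[(a)] The $M_n$ satisfy \eqref{exch}.
\item[(b)] For $\al\leq r+1$, $M_{\al,n}$ is the coefficient of $(u_1\cdots u_\al)^n$ in $\Delta_q(u_1,\dots,u_\al)\m(u_1)\cdots\m(u_\al)$.
\item[(c)] For $k\geq1$ the skew field contains an element $P_k$ with $[P_k,M_n]=(1-q^k)M_{n+k}$ for all $n$. (For $r=0$, take $P_k=(M_1M_0^{-1})^k$.)
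\end{enumerate}
The algebra $\E(\bi)$ does not depend on $r$, and $\pi$ is injective on a given $\E[a,b]$ once $r$ is large. So (a) and (b) hold in $\E(\bi)$ itself, the latter for all $\al$.

The relations \eqref{exch} rewrite $M_{n+p}M_n$ as $q^{-1}M_nM_{n+p}$ plus products with a smaller sum of squares of indices. Hence the ordered monomials span $\cC$. They are independent in $\E(\bi)$, so $\cC\cong\E(\bi)$.

\subsubsection{The identity \eqref{rank} holds in $\U_r$}
For a Laurent polynomial $f$ in $u_1,\dots,u_{r+2}$, let $\langle f\rangle$ be the image under $\pi$ of the constant term of $f\,\Delta_q\,\m(u_1)\cdots\m(u_{r+2})$. By (b), $\langle(u_1\cdots u_{r+2})^{-n}\rangle=\pi(M_{r+2,n})=0$ for all $n$. By (c),
$$[P_k,\langle f\rangle]=(1-q^k)\big\langle f\cdot(u_1^{-k}+\dots+u_{r+2}^{-k})\big\rangle.$$
Power sums generate the symmetric polynomials over $\Q$, so $\langle g\rangle=0$ for every symmetric Laurent polynomial $g$.

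Let $u^\rho=\prod_su_s^{r+2-s}$. The series $u^\rho\Delta_q\,\m(u_1)\cdots\m(u_{r+2})$ is skew-symmetric by \eqref{exch}. So $\langle f\rangle$ depends only on the antisymmetrization $\Alt(u^{-\rho}f)$. This antisymmetrization equals $g\Alt(u^{-\rho})=\Alt(u^{-\rho}g)$ for some symmetric $g$. Therefore $\langle f\rangle=0$ for all $f$, which is \eqref{rank}.

\subsubsection{There are no further relations}
Let $a_1\geq\dots\geq a_{r+2}$. The coefficient of $\prod u_s^{a_s}$ on the left of \eqref{rank} is
$$\prod_{s<t}(1-qR_{st})\;M_{a_1}\cdots M_{a_{r+2}},$$
where $R_{st}$ raises the $s$-th index by one and lowers the $t$-th by one. The least index that can appear is $a_{r+2}-r-1$. It appears only in the last place, and only when all the $R_{s,r+2}$ are applied. By induction on the number of factors, the leading monomial comes from the single term in which all the $R_{st}$ are applied. Its coefficient is $\pm$ a power of $q$, and its indices are $n_s=a_s+r+3-2s$. All indices of the other terms lie in $[n_{r+2},n_1]$.

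Every set of $r+2$ integers at mutual distances at least $2$ is such a set $\{n_s\}$. So modulo \eqref{rank}, a monomial of $\E[a,b]$ whose indices include such a set is a combination of lower monomials of $\E[a,b]$. Hence the monomials listed in the theorem span the quotient of $\cC$ by \eqref{rank}.

Conversely, cover the index set of a listed monomial from left to right by disjoint pairs $\{n,n+1\}$, each starting at the least index not yet covered. At most $r+1$ pairs are used. Deleting $r+1$ disjoint pairs from a long segment $(i_a,\dots,i_b)$ leaves the reduced word of $\si_{a,b}$. So the index set is admissible, and the listed monomials are independent in $\U_r$ by Theorem \ref{main}(ii).

All identities and spanning arguments above have coefficients in $\Z[q^{\pm1}]$, so they hold over any $R$. For linear independence, apply Theorem \ref{main} to a domain containing $R$ and a fourth root of $q$. \qed

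\subsection{Other quotients: proof of Theorem \ref{rigid}}

The algebra $\cC/P$ is a directed union of noetherian domains, so it has a skew field of fractions. By translation invariance, for each $\al$ either all or none of the $M_{\al,n}$ lie in $P$.

Suppose that none do for $1\leq\al\leq N$. The matrix $(\min(\al,\beta))_{\al,\beta\leq N}$ has determinant $1$. So the quantum torus on $M_{\al,0},M_{\al,1}$, $\al\leq N$, is simple, and its skew field embeds in that of $\cC/P$. If the $M_{N+1,n}$ lie in $P$, we have the generic solution of rank $N-1$, and $\cC/P=\U_{N-1}$.

If no $M_{\al,n}$ lies in $P$, the embedding exists for every $N$. By \eqref{Msys}, the $M_n$ with $1-N\leq n\leq N$ are given by the same rational expressions in the generators of the torus, in $\cC$ and in $\cC/P$. So $P$ meets the subalgebra that they generate trivially, and $P=0$. In the remaining case, $P$ contains all the $M_n$. \qed

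\section{Quantum affine algebras and canonical bases}

\subsection{Current algebras of simple Lie algebras}

Let $\mathfrak g$ be a finite-dimensional simple Lie algebra with maximal nilpotent subalgebra $\n$, and let $C$ be its untwisted affine Cartan matrix. The current algebra $U_v(\n[u,u^{-1}])$ is the subalgebra of $U$ generated by the Drinfeld generators $x^+_{i,n}$. It is anti-isomorphic to the subalgebra generated by the $x^-_{i,n}$ \cite{Be,Da}.

For a coweight $\mu$, let $\tau_\mu$ be the translation $\al\mapsto\al+\langle\mu,\al\rangle\delta$ in the extended affine Weyl group. Fix a strictly dominant element $\mu=\sum n_i\al_i^\vee$ of the coroot lattice. Let $\bi$ repeat a reduced word of $w=\tau_\mu$, so that $L=2\sum n_i$. This word is reduced, since $\ell(w^m)=m\,\ell(w)$. The identification below is a consequence of Beck's description of the Drinfeld generators.

\begin{thm}\label{affine}
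Over $\Q(v^{1/2})$ we have $\E(\bi)\cong U_v(\n[u,u^{-1}])$. Thus $\U_L(\bi)$ is a quotient of the quantum current algebra of $\mathfrak g$, with the kernel and basis of Theorem \ref{main}.
\end{thm}

\begin{proof}
The rule $X_{k+L}=\theta_w(X_k)$ embeds $\E(\bi)$ in $U$ as $\bigcup_m\theta_w^{-m}(\E_+)$, where $\E_+=\bigcup_mU^-(w^m)$. The roots $\beta_k$, $k\geq1$, are the $\al+n\delta$ with $\al$ a positive root of $\mathfrak g$ and $n\geq0$. So $\E_+$ has the graded dimension of $U(\n[u])$.

Let $\omega_i$ be the fundamental coweights, and put $y_{i,n}=\theta_{\tau_{\omega_i}}^n(f_i)$. By \cite{Be}, the $\theta_{\tau_{\omega_j}}$ commute, and $\theta_{\tau_{\omega_j}}$ fixes $f_i$ for $j\neq i$. Moreover, the anti-automorphism of $U$ which fixes the $e_j$ and $f_j$ carries $y_{i,n}$ to $\pm x^-_{i,-n}$. So the $y_{i,n}$ generate a copy of $U_v(\n[u,u^{-1}])$, and $\theta_w(y_{i,n})=y_{i,n+\langle\mu,\al_i\rangle}$.

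For $n\geq0$, $y_{i,n}$ is the last root vector of a reduced expression of $\tau_{n\omega_i}s_i$. All the roots of this expression are among the $\beta_k$, $k\geq1$. So its word extends to a reduced word of some $w^m$, and $y_{i,n}\in\E_+$.

At $v=1$, the $y_{i,n}$ with $n\geq0$ specialize to root vectors which generate a copy of $\n[u]$. The algebra that they generate therefore has at least the graded dimension of $U(\n[u])$, and so it equals $\E_+$. Applying $\theta_w^{-m}$ for all $m$ completes the proof.
\end{proof}

\subsection{Canonical bases}

Let $\bi$ be any reduced word of period $L$, and let $R=\Z_v$. In this subsection, basis elements are taken up to powers of $v^{1/2}$.

The dual canonical basis $\bB[a,b]$ of $\E[a,b]$ is characterized by bar-invariance and by triangularity with respect to the ordered monomials \cite{Ki}. So these bases are compatible, and their union $\bB$ is a basis of $\E(\bi)$. The products of elements of $\bB[1,L]$ with Laurent monomials in the $F_j$ form the dual canonical basis of the quantum unipotent cell $\E[1,L][F_j^{-1}]$ \cite[Section 4]{KO21}.

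\begin{thm}\label{canonical}
The kernel of $\pi$ is spanned by a subset of $\bB$. The other elements of $\bB$ map to a basis of $\U_L(\bi)$, which is part of the dual canonical basis of $\E[1,L][F_j^{-1}]$.
\end{thm}

\begin{proof}
By \cite[Section 8]{Ka3}, a canonical basis element of $U^\pm$ sends an extremal vector of $V(\la)$ to zero or to a global basis vector, and the nonzero images are distinct. So every nonzero $\phi(\xi_\cb)$ is a dual canonical basis element. By Lemma \ref{lead}, all of $\bB[a,b]$ arises in this way, with $\la$ strictly dominant. With Theorem \ref{main}(iii), this shows that the kernel is spanned by a subset of $\bB$; compare \cite{VY}. The remaining elements then map to a basis.

Fix $[a,b]\supset[1,L]$, and put $\si=\si_{a,b}$ and $F'_j=T_j[b-L+1,b]$. The word of $\si$ is a prefix of $(i_a,\dots,i_b)$, so \eqref{top} gives $F'_j=\phi(\xi_{\si\vp_j})$ up to a power of $v^{1/2}$.

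Let $\cb\in B^\si(\la)$. The form $\xi_{\si\vp_j}\otimes\xi_\cb$ takes on $x\eta_{\si(\la+\vp_j)}$, $x\in U^-$, the value $\xi_\cb(x\eta_{\si\la})$ times a fixed power of $v$. Among canonical basis elements $x$, the latter number is $1$ for exactly one and $0$ for the others. So on $U^-\eta_{\si(\la+\vp_j)}$ our form agrees with some $\xi_{\cb'}$, up to a power of $v$. By \eqref{mult}, multiplication by $F'_j$ therefore preserves the basis $\pi(\bB[a,b])\setminus\{0\}$ of $\pi(\E[a,b])$.

Apply Theorem \ref{main}(iv) to the interval $[b-L+1,b]$. It shows that a suitable monomial in the $F'_j$ multiplies any element of this basis into $\pi(\E[b-L+1,b])$, and hence into $\pi(\bB[b-L+1,b])$. Thus the basis is part of the dual canonical basis of $\E[b-L+1,b][F_j'^{-1}]$.

This applies in particular to $\pi(\bB[1,L])$. The $F_j$ and the $F'_j$ have the same Laurent monomials. So the dual canonical basis of $\E[1,L][F_j^{-1}]$ is contained in that of $\E[b-L+1,b][F_j'^{-1}]$. These are bases of the same algebra, so they coincide.
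\end{proof}

\section{Discussion/Conclusion}

Theorems \ref{main} and \ref{converse} show that a restricted quantum $T$-system is a quotient of an exchange algebra exactly when its word is reduced. Integrability plays no part in this criterion. The conserved quantities of \cite{DFK17} enter only for the $Q$-system, where they lead to the compact relation \eqref{rank}.

Two questions remain open here. First, for a general word we have a spanning set of the kernel, but no closed formula comparable to \eqref{rank}. Lemma \ref{standard} does show that one generator for each minimal non-admissible set is enough.

Second, the Cartan matrix that we vary is that of the current algebra, while the rank restriction is always of type $A$. We do not treat the quantum $Q$-systems of the other finite types. By Theorem \ref{rigid}, the translation invariant quotients of the $\fsl_2$ current algebra provide no candidates for them beyond the algebras $\U_r$.

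\end{document}
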